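# A provably secure self-synchronizing stream cipher with an optimal number of block cipher calls

Claude

*Autonomous unpublished manuscript*

## Abstract

A single-bit self-synchronizing stream cipher (SSSC) is constructed from an arbitrary $b$-bit block cipher. It has finite memory, and its security against chosen-ciphertext attacks is proved. If the keystream need not react to the $s$ newest ciphertext bits, the system produces on average $(1+o(1))\min\{b,\,s+\log_2 b\}$ keystream bits per block cipher call. It is shown that no black-box construction does asymptotically better. With AES, the system has the memory and security guarantee of one-bit cipher feedback at less than $0.21$ times its number of calls. With a lag of 127 bits and a longer memory it needs at most $1.10$ calls per 128 bits. A chosen-ciphertext distinguisher for the coupled-map SSSC of Wang, Lü and Hu is also given.

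## I. INTRODUCTION

Symmetric encryption of a data stream can be done with a block cipher, a synchronous stream cipher, or a self-synchronizing stream cipher (SSSC). In an SSSC the keystream is a keyed function of the latest ciphertext. The receiver therefore recovers by itself from transmission errors, and a single-bit SSSC recovers even from lost or inserted bits. The same feature lets an intruder drive the decoder with inputs of his choice, and it has proved difficult to combine security with speed.

Wang, Lü and Hu [1] addressed this difficulty with a lattice of one-way coupled integer maps acting on 32-bit words. They estimated its security and speed to be comparable to those of AES, and noted that the security estimate had no proof. Other dedicated designs have met serious attacks: SSS [2] and Mosquito [3, 4] were broken with chosen ciphertexts, and Moustique was shown to have correlated keystreams [5]. The later cipher Stanislas [6] is also a dedicated design, whose security rests on cryptanalysis.

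Proofs are available when the keystream is computed by a pseudorandom function [7, 8] (see also [9]). For single bits this leads to one-bit cipher feedback (CFB-1), which spends a whole block cipher call on every bit. Its inefficiency was the stated motivation of [3]. The statistical modes SCFB [10], OCFB [11] and pipelined SCFB [12] are much faster, but give up bounded recovery time. To our knowledge, CFB-1 has remained the cheapest single-bit SSSC with both finite memory and a security proof, and no lower bound on the cost has been known.

In this paper we determine the optimal cost. Let $b$ be the block length, and let the *lag* $s$ be the number of newest ciphertext bits to which the keystream need not react. All logarithms are binary. We prove that the largest possible average number of keystream bits per call is

$$(1+o(1))\,\min\{b,\ s+\log b\}. \tag{1}$$

Thus CFB-1 can be improved by a factor of about $\log b$ with no loss of security, and by no more. With lag $b-1$, the speed of counter mode, measured in calls, is approached.

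The construction uses three known ideas:

- Block boundaries are taken from the ciphertext, as in OCFB [11], the closest earlier mode.
- The boundaries are located by the mod-sampling rule of Groot Koerkamp and Pibiri [13], which was developed for sequence analysis.
- A wide pseudorandom output is read as a table indexed by a few input bits. This device is used, for example, to shorten pseudorandom trees in [14].

What is new is the cipher obtained from them and the proof that it is optimal.

The paper is arranged as follows. Section II defines the attacks and examines three existing systems. Section III proves the lower bound and draws design principles from it. Section IV specifies the new system. Section V proves the randomness of its keystream and computes its cost.

## II. EXISTING SELF-SYNCHRONIZING STREAM CIPHER SYSTEMS

A single-bit SSSC with memory $n$ has a *canonical transformation*

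$$k_i=W(c_{i-1},\dots,c_{i-n}),\qquad c_i=p_i\oplus k_i, \tag{2}$$

where $p_i$, $c_i$ and $k_i$ are the plaintext, ciphertext and keystream bits, and $W$ depends on the key. As in [1], the algorithm by which legal users compute $k_i$ is called the *operational transformation*. An argument $x=(x_1,\dots,x_n)$ of $W$, with the newest bit first, is a *window*. An intruder with access to the decoder can learn $W$ at any windows he chooses.

Fix $s\ge0$ and $r\ge1$ with $s+r\le n$. The *core* of $x$ is $(x_{s+1},\dots,x_{s+r})$.

**Definition 1.** The system is *$(q,\varepsilon)$-secure with lag $s$ and core length $r$* if the following holds. An intruder obtains $W$ at up to $q$ adaptively chosen windows. He then names a window whose core differs from all their cores, and guesses its keystream bit. His advantage $2\Pr[\text{correct}]-1$ is at most $\varepsilon$.

The strongest case is $s=0$, $r=n$, where every new window is unpredictable. A system that ignores its $s$ newest bits can be secure only with lag at least $s$. Such delays are common: Mosquito and Moustique have a delay of nine bits.

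### A. Model 1: One-bit cipher feedback

Here $n=b$, and $W(x)$ is the first bit of $f_K(x)$, where $f_K$ is a block cipher. If $f_K$ is pseudorandom, so is $W$. The system is secure with $s=0$ and $r=n$, at a cost of one call per bit.

### B. Model 2: Statistical self-synchronization

SCFB and OCFB use many bits of each cipher output, and start a new block when a fixed pattern is recognized in the ciphertext. Two decoders with different block boundaries remain apart as long as the pattern is absent. These modes therefore have no canonical transformation (2) with finite $n$, and their recovery time has no upper bound.

### C. Model 3: One-way coupled integer maps [1]

In this model $c_i$ and $k_i$ are 32-bit words, and

$$z_i(0)=c_i,\qquad z_i(j)=E[A_j\oplus Gz_{i-1}(j)\oplus Fz_{i-1}(j-1)],\quad j=1,\dots,6, \tag{3a}$$

$$k_i=E[z_i(6)\oplus(z_{i-1}(5)\lll5)\oplus A_7]\oplus A_8. \tag{3b}$$

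The $A_j$ are key words, $Gz=z\gg16$, $Fz=z\oplus(z\ggg11)\oplus(z\lll11)$, and $E$ applies an S-box to each byte. The S-box is either $3z^2+2z+1 \bmod 256$ or a permutation.

It is shown in [1] that $z_i(j)$ depends only on $c_{i-j},\dots,c_{i-2j}$. Hence $k_i$ depends only on $c_{i-6},\dots,c_{i-12}$. The memory is 384 bits and the lag is 160 bits. Even with this lag the keystream can be predicted.

**Proposition 1.** *For every key, the top byte of $k_i$ at any window can be predicted with certainty from other windows that differ from it only in $c_{i-6}$. One window suffices for the quadratic S-box, and $2^{32}-1$ suffice for any bijective S-box.*

*Proof.* The map $F$ is multiplication by a polynomial of odd weight in $\mathbb F_2[X]/(X+1)^{32}$, so it is invertible.

The quadratic S-box has period 128. XORing $F^{-1}(2^{31})$ into $c_{i-6}$ therefore changes no site $j\ge1$, and $k_i$ is unchanged.

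Now let the S-box be bijective, and vary $c_{i-6}$ alone. In the equation for $z_{i-6+j}(j)$, the $G$ term depends only on older words. By induction on $j$, the word $y=z_{i-1}(5)$ is a bijective function of $c_{i-6}$.

The top byte of $Gz$ is always zero. So the top byte of $k_i$ depends on $y$ only through the top byte of $Fy$, which is $y_{24..31}\oplus y_{13..20}\oplus y_{3..10}$, and the top byte of $y\lll5$, which is $y_{19..26}$. When the other bits of $y$ are fixed, it is a bijective function of $y_{3..10}$. Each byte value thus occurs exactly $2^{24}$ times among the $2^{32}$ windows, and any $2^{32}-1$ of them determine the last. ∎

## III. PRINCIPLES AND LIMITS FOR EFFICIENT SSSC

We now ask how few calls any secure system can make. A *black-box generator* is a deterministic machine with an oracle whose answers have $b$ bits. The oracle may have any distribution; it may be a random function, or an ideal cipher together with its inverse.

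Between steps the machine keeps $S$ bits of state, including its key. In each step it reads a ciphertext bit, makes finitely many oracle calls, and outputs the next keystream bit. Once $n$ bits have been read, the output must obey (2), with $W$ determined by the key and the oracle. Other computation and public tables are free. As usual for black-box bounds, the intruder in this section is limited only in the number of his queries.

Let the ciphertext be uniformly random. Let $N(D)$ be the infimum, over all intervals of $D$ steps after the first $n$, of the expected number of calls in the interval. The *cost* $\gamma$ is the lower limit of the expected number of calls per step. Clearly $\gamma\ge N(D)/D$.

The proof is a compression argument in the tradition of Gennaro and Trevisan [15]. Its first step uses the classical method of betting on a sequence. For a partial function $g$ from windows to bits, let $\|g\|$ be the number of different cores in its domain.

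**Lemma 1.** *Let $W$ be $(q,\varepsilon)$-secure, and let $X$ be a fixed set of at most $q$ windows. Take $m$ prefix-free sets of bit strings, and let each string $\omega$ in each set describe a partial function $g_\omega$ on $X$. The probability that $W$ agrees with some $g_\omega$ satisfying $\|g_\omega\|\ge|\omega|+b$ is at most $m2^{-b}+|X|\varepsilon$.*

*Proof.* Restrict each such $g$ to one window per core, and give it capital $2^{-\|g\|}$. By Kraft's inequality the total capital is $Z_0\le m2^{-b}$.

Go through the cores of $X$ in a fixed order. In round $j$, each $g$ that is defined at a window with the $j$th core stakes all its capital on its value there. The stake is doubled if $W$ agrees, and is lost otherwise. Let $Z_j$ be the total capital after round $j$. Stop all betting as soon as $Z_j\ge1$. If $W$ agrees with some $g$, the final total is at least 1.

Consider the following intruder. He queries all windows of $X$ with the first $j-1$ cores, and computes the capitals. If betting has not stopped, their sum is less than 1. He then selects each $g$ that bets in round $j$ with probability equal to its capital, and submits its bet as his prediction. In all other cases he guesses at random at a window with the $j$th core.

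His advantage is exactly $\mathbb E[Z_j-Z_{j-1}]$, which is therefore at most $\varepsilon$. The expected final total is at most $Z_0+|X|\varepsilon$, and the lemma follows. ∎

**Theorem 1.** *Let a black-box generator be $(q,\varepsilon)$-secure with lag $s$ and core length $r$. Put $S'=S+b+1$ and $\beta=1+2^sb$.*

*(a) If $s<D\le r$, $2^{D+1}\le q$, and $p=(D+1)2^{-b}+2^{D+1}\varepsilon+D^22^{D-r}<1$, then*

$$N(D)\ge(1-p)\,\frac{D-s-1-\log S'}{\log\beta}. \tag{4a}$$

*(b) If $1\le d\le r$ and $2^d\le q$, then*

$$N(s+d)\ge1-S'2^{-d}-2^{-b}-2^d\varepsilon. \tag{4b}$$

*(c) If $S'\le D\le q$, then*

$$N(D)\ge(1-2^{-b}-D\varepsilon-D^22^{-r})\,\frac{D-S'}{b}. \tag{4c}$$

*Proof.* Let $\sigma$ be the state and $x^0$ the window at the start of the interval. For a string $v$ of further ciphertext bits, let $x^v$ be the resulting window, and let $C(v)$ be the number of calls made while reading $v$.

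(a) Let $X=\{x^v:1\le|v|\le D\}$. We proceed in four steps.

*Distinct cores.* If $|v|>s$, the core of $x^v$ consists of the prefix $u$ of $v$ of length $|v|-s$, preceded by $r-|u|$ bits of $x^0$. Different strings $u$ of the same length give different cores. For two different lengths, equal cores force two substrings of $x^0$, of length $r-D$ and at different positions, to coincide. This has probability $2^{D-r}$, whether or not the substrings overlap. So, except with probability $D^22^{D-r}$, different $u$ give different cores. Fix such an $x^0$. It is independent of $W$.

*Counting.* For $0\le j\le D$, consider the binary tree

$$T_j=\{v:|v|\le D,\ C(v)\le j\}.$$

An *exit* of a tree is a child of one of its nodes that is not itself in the tree. The tree $T_j$ has $B_j=|T_j|+1$ exits.

Let $U_j$ be the set of nonempty strings $u$ that have an extension of length $|u|+s$ in $T_j$. Together with the root, $U_j$ forms a subtree of $T_j$ with $|U_j|+2$ exits. Each exit of $T_j$ extends an exit of this subtree by at most $s$ bits, since otherwise the latter would belong to $U_j$. No exit of $T_j$ is a prefix of another. Hence

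$$B_j\le2^s(|U_j|+2). \tag{5}$$

*Compression.* The state $\sigma$ determines $T_0$ and the outputs on it. The $(j+1)$th call along any path is made at an exit of $T_j$. Thus at most $B_j$ further answers, listed in a fixed order, determine $T_{j+1}$ and the outputs on it. In this way the restriction of $W$ to the windows of the nonroot nodes of $T_j$ is described by a string $\omega_j$ with

$$|\omega_j|\le S+b\sum_{l<j}B_l .$$

A simulator reading $\omega_j$ knows when it has finished, so for each $j$ the possible descriptions are prefix-free. The function described covers at least $|U_j|$ cores. By Lemma 1, except with probability $(D+1)2^{-b}+2^{D+1}\varepsilon$, we have $|U_j|\le|\omega_j|+b-1$ for all $j\le D$.

Put $\Sigma_j=S'+b\sum_{l<j}B_l$. Then (5) gives $B_j\le2^s\Sigma_j$. Hence $\Sigma_{j+1}\le\beta\Sigma_j$, and

$$B_j\le2^sS'\beta^j. \tag{6}$$

*The random path.* Every node of $T_j$ at depth $D$ has two exits. Whenever (6) holds, a uniform $v$ of length $D$ therefore satisfies

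$$\Pr[C(v)\le j]\le2^{-D-1}B_j\le\beta^{j-J},\qquad J=\frac{D+1-s-\log S'}{\log\beta}\le D .$$

If $J\le0$, (4a) is trivial. Otherwise $\Pr[C(v)\le y]\le\beta^{y-J}$ for all real $y\in[0,J]$, and

$$\mathbb E\,C(v)\ge\int_0^J(1-\beta^{y-J})\,dy\ge J-\frac{\log e}{\log\beta}.$$

Since $\log e<2$, and the exceptional events have total probability at most $p$, this proves (4a).

(b) For each $u\in\{0,1\}^d$ choose a uniform $y_u\in\{0,1\}^s$. The $2^d$ windows $x^{uy_u}$ have different cores. The $S$ bits of $\sigma$ determine which paths $uy_u$ involve no call, and the outputs at their ends. By Lemma 1, except with probability $2^{-b}+2^d\varepsilon$, there are fewer than $S+b$ such paths. For uniform $u$, the string $uy_u$ is uniform. Hence the right side of (4b) is a lower bound for the probability of at least one call in $s+d$ steps.

(c) Take one uniform path $v$ of length $D$. Its $D$ windows have different cores, except with probability $D^22^{-r}$. Their outputs are described, in a prefix-free way, by $\sigma$ and the $C(v)$ answers. By Lemma 1, $D<S+bC(v)+b$ except with probability $2^{-b}+D\varepsilon$. This gives (4c). ∎

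**Corollary 1.** *Consider black-box generators with $b\to\infty$, $S\le b^{O(1)}$ and $r/\log b\to\infty$. Suppose that $\varepsilon$ is negligible in $b$ for every polynomial $q$. Then, for any lag $s=s(b)$,*

$$\gamma\ge\frac{1-o(1)}{\min\{b,\ s+\log b\}}. \tag{7}$$

*Proof.* Let $S\le b^a$ with $a$ a positive integer, and fix a large $k$.

If $s\le k\log b$, use (4a) with $D=\lceil k^2\log b\rceil$. Then $p\to0$ and $\log\beta=(1+o(1))(s+\log b)$. So

$$\gamma\,(s+\log b)\ge1-(k+a)/k^2-o(1).$$

If $s>k\log b$, use (4b) with $d=\lceil(a+1)\log b\rceil$. This gives

$$\gamma s\ge\frac{1-o(1)}{1+(a+2)/k}.$$

As $k$ is arbitrary, $\gamma\,(s+\log b)\ge1-o(1)$. Finally, (4c) with $D=b^{a+1}$ gives $\gamma b\ge1-o(1)$. ∎

The proof suggests three principles for a system that meets the bound.

(i) One answer must serve a whole tree of possible future ciphertexts, so it should be used as a table.

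(ii) The place where each tree starts must be recognizable from the window alone, or the memory will not be finite.

(iii) Almost every tree must be followed to its full depth before the next call is made.

## IV. A NEW SELF-SYNCHRONIZING STREAM CIPHER MODEL

Besides $b,s,r,n$, the system has positive integer parameters $w,h,t,\ell$. Here $w$ is the intended number of keystream bits per call. We put $L=hw$ and require

$$n\ge\max\{\ell+w-1,\ L+t-1\}. \tag{8}$$

The system has three parts.

**The phase.** Fix a public map $\pi:\{0,1\}^t\to\{0,\dots,2^t-1\}$. The *word of age $a$* in a window $x$ is $(x_{a+1},\dots,x_{a+t})$. Among the ages $0,\dots,L-1$, let $a(x)$ be the smallest one whose word has the minimum value of $\pi$. The phase is

$$\varphi(x)=a(x)\bmod w\ \in\{0,\dots,w-1\}. \tag{9}$$

This is the mod-sampling rule of [13].

The phase can be computed by a one-way coupled lattice. Let $m_i(0)$ be the pair consisting of the value of $\pi$ on the newest word and the age 0. With pairs compared lexicographically, put

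$$m_i(k+1)=\min\{m_i(k),\ m_{i-2^k}(k)+(0,2^k)\}. \tag{10}$$

Let $\kappa=\lfloor\log L\rfloor$ and $d=L-2^\kappa$. Then $a(x)$ is the second entry of $\min\{m_i(\kappa),\,m_{i-d}(\kappa)+(0,d)\}$. The lattice has no feedback, so its output is correct after $L+t-1$ steps from any initial state.

**The table.** For a window with phase $j$, the *anchor* is

$$A(x)=(x_{j+1},\dots,x_{j+\ell}).$$

Pad it with zeros and split it into $\nu=\lceil\ell/b\rceil$ blocks $A_0,\dots,A_{\nu-1}\in GF(2^b)$. The secret key consists of a block cipher key $K$ and an independent uniform element $H\in GF(2^b)$. The table of the anchor is the $b$-bit string

$$R(A)=f_K(A_0+A_1H+\dots+A_{\nu-1}H^{\nu-1}). \tag{11}$$

The argument of $f_K$ is the usual polynomial universal hash [16]. If $\ell\le b$, then $H$ is not needed.

**The output.** Let $e_j$ be the number of core positions outside $\{j+1,\dots,j+\ell\}$. We require

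$$\sum_{j=0}^{w-1}2^{e_j}\le b. \tag{12}$$

For a window with phase $j$, read the bits at these $e_j$ positions as an integer $u(x)\in\{0,\dots,2^{e_j}-1\}$. Number the bits of a table from 0. The canonical transformation is

$$W(x)=\text{bit number }\iota(x)\text{ of }R(A(x)),\qquad \iota(x)=u(x)+\sum_{l<\varphi(x)}2^{e_l}. \tag{13}$$

Two choices of parameters satisfy (12).

*Type I (no lag, whole window).* Take $s=0$, $r=n$ and $\ell=n-w+1$. Then $e_j=w-1$ for every $j$, and (12) becomes

$$w\,2^{w-1}\le b. \tag{14a}$$

For $b\ge4$ the largest such $w$ is at least $\log b-\log\log b$.

*Type II (any lag).* Take $\ell=s+r$. Then $e_j\le\max\{j-s,0\}$. For $w>s$, the sum in (12) is at most $s-1+2^{w-s}$. We may therefore take

$$w=s+\lfloor\log(b-s+1)\rfloor\quad(s<b),\qquad w=b\quad(s\ge b). \tag{14b}$$

The operational transformation stores the window, the lattice, the previous phase $\varphi'$ and a $b$-bit buffer $Y$. Each step is as follows.

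1. Shift in the new ciphertext bit and compute $\varphi=\varphi(x)$.
2. If $\varphi\ne\varphi'+1$ as integers, set $Y=R(A(x))$. This is the only call.
3. Output bit $\iota(x)$ of $Y$, and set $\varphi'=\varphi$.

A message begins with $n$ fresh random bits, sent in the clear. Both parties then load $Y$ for the first window.

**Theorem 2.** *For every $\pi$ and every ciphertext, the operational transformation computes (13). After any corruption, loss or insertion of ciphertext bits, decryption is correct once $n$ consecutive correct bits have arrived. From an arbitrary internal state, with the key intact, the output obeys (13) after at most $n+w$ steps.*

*Proof.* If the phase increases by one while the window shifts by one, the anchor does not change. In every other case $Y$ is reloaded. So $Y=R(A(x))$ is preserved by each step, whatever the ciphertext is. This proves the first two statements.

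From an arbitrary state, the window and the phase are correct after $n$ steps. The phase cannot increase by one $w$ times in succession. Hence $Y$ is reloaded within the next $w$ steps. ∎

Apart from its calls, the system uses one look-up of $\pi$ and at most $\lfloor\log L\rfloor+1$ comparisons of short integers per bit. It also uses $\nu-1$ field multiplications per call.

## V. RANDOMNESS AND COST OF THE KEYSTREAM

We first consider security. Give each window the public *label*

$$\Lambda(x)=(A(x),\varphi(x),u(x)).$$

Every core bit appears in $A(x)$ or in $u(x)$, at a place determined by $\varphi(x)$. So the label determines the core. For Type I it determines the whole window.

Let $\mathrm{Adv}_f(q)$ be the best advantage in distinguishing $f_K$ from a random function with $q$ queries, in essentially the running time of the intruder. For a block cipher, this exceeds the advantage against a random permutation by at most $q^2/2^{b+1}$. Put

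$$\delta(q)=\mathrm{Adv}_f(q)+\frac{(\nu-1)q^2}{2^{b+1}}. \tag{15}$$

**Theorem 3.** *Let $\rho$ be a uniformly random function from labels to bits. With $q$ adaptively chosen windows, $W$ cannot be distinguished from $\rho\circ\Lambda$ with advantage greater than $\delta(q)$. Consequently the system is $(q,2\delta(q+1))$-secure with lag $s$ and core length $r$. For Type I, $W$ is a pseudorandom function on $\{0,1\}^n$.*

*Proof.* The $q$ windows involve at most $q$ anchors. Replace $f_K$ by a random function, at a cost of $\mathrm{Adv}_f(q)$.

Next, give independent uniform tables to different anchors. The two experiments are identical until two queried anchors have the same hash in (11). In the new experiment the queries are independent of $H$. The difference of two hashes is a nonzero polynomial in $H$ of degree at most $\nu-1$. So a collision has probability at most $\binom q2(\nu-1)2^{-b}$.

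By (12) and (13), different pairs $(\varphi,u)$ select different bits of a table. Different labels therefore receive independent uniform bits, and $W$ has become $\rho\circ\Lambda$.

A window with a new core has a new label, so in this last experiment a prediction succeeds with probability $1/2$. Checking a prediction takes one more query, which gives the second statement. For Type I, $\Lambda$ is injective, so $\rho\circ\Lambda$ is a uniformly random function. ∎

**Corollary 2.** *Let an intruder first query the decoder at arbitrary windows. He then has messages encrypted, choosing each plaintext bit after seeing the earlier ciphertext. Finally he queries windows whose cores do not occur in those encryptions. Suppose he queries at most $q$ windows, and at most $T$ bits are transmitted, including the random initial bits. His advantage in distinguishing the ciphertexts from uniform strings is at most*

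$$2\delta(q+T)+(qT+T^2/2)\,2^{-r}. \tag{16}$$

*Proof.* In both the real and the uniform experiment, replace $W$ by $\rho\circ\Lambda$. This costs at most $2\delta(q+T)$.

As long as each encryption window has a new core, its keystream bit is fresh and uniform, and so is the ciphertext bit. The final queries use none of these labels. The two experiments thus agree unless an encryption core repeats, or equals a core from the first stage.

In the uniform experiment, all encryption cores are substrings of one uniform string of $T$ bits, which is independent of the first stage. There are at most $qT+T^2/2$ possible coincidences, each of probability $2^{-r}$. ∎

The steps at which calls occur can be computed from the ciphertext without the key. By Corollary 2, for any efficiently chosen plaintext the expected number of calls per bit is within (16) of its value for uniform ciphertext. We now bound that value. The factor $(h+1)/(hw+1)$ below is the mod-sampling density found in [13]. We include a proof that accounts explicitly for repeated words.

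**Theorem 4.** *On average over a uniformly random bijection $\pi$, and hence for some fixed $\pi$,*

$$\gamma\le\frac{h+1}{hw+1}\,(1+L2^{-t}). \tag{17a}$$

*Alternatively, let $\pi$ be 0 on the word $0\cdots01$ and 1 on all other words, so that no table is needed for $\pi$. Then*

$$\gamma\le\frac1w+2^{-t}+\exp(-L2^{-t}). \tag{17b}$$

*Proof.* The current and previous windows together contain the words of ages $0,\dots,L$. Let $a^*$ be the smallest of these ages at which $\pi$ is minimal. Suppose $w$ does not divide $a^*$. Then $1\le a^*\le L-1$, so the previous and current windows select the ages $a^*-1$ and $a^*$. The phase increases by one, and there is no call. Thus a call requires $a^*\in\{0,w,\dots,hw\}$.

Let the $L+1$ words take $\Delta$ different values, with multiplicities $\mu_1,\dots,\mu_\Delta$. Under a random bijection $\pi$, each value is equally likely to be the smallest. So a call has probability at most $(h+1)/\Delta$. By the Cauchy–Schwarz inequality,

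$$\frac1\Delta\le\frac{\sum_k\mu_k^2}{(L+1)^2}.$$

Words of different ages coincide with probability $2^{-t}$, so $\mathbb E\sum_k\mu_k^2=(L+1)(1+L2^{-t})$. This proves (17a).

For (17b), call $0\cdots01$ the marker. Let $P_a$ be the probability that the youngest marker has age $a$. By stationarity $P_a$ is nonincreasing, and $P_0=2^{-t}$. Hence the sum of $P_a$ over multiples of $w$ is at most $2^{-t}+1/w$.

Let $Q_m$ be the probability that $m$ consecutive words contain no marker, with $Q_m=1$ for $m\le0$. Markers cannot overlap, so

$$Q_m=Q_{m-1}-2^{-t}Q_{m-t}\le(1-2^{-t})\,Q_{m-1}.$$

Therefore $Q_{L+1}\le\exp(-L2^{-t})$. Adding the two contributions gives (17b). ∎

With $2^t$ between $L/(2\ln L)$ and $L/\ln L$, the bound (17b) is $1/w+O((\log L)/L)$. We can now establish (1).

**Theorem 5.** *Let $s\le b^{O(1)}$. Among black-box generators satisfying the assumptions of Corollary 1, the optimal cost is*

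$$\gamma=\frac{1+o(1)}{\min\{b,\ s+\log b\}}.$$

*It is attained by the Type II system. For $s=0$ it is also attained by the Type I system, whose canonical transformation is pseudorandom on the whole window.*

*Proof.* The lower bound is Corollary 1. For the upper bound let $f_K$ be a random function, and take $h=b$ and $t=\lceil3\log b\rceil$. Since $L\le b^2$, (17a) gives $\gamma\le(1+1/b)^2/w$.

For Type II take $r=b$, take $w$ from (14b), and let $n$ be minimal in (8). If $s\le b/2$, then $w\ge s+\log b-2$. If $s>b/2$, then $w\ge\min\{s,b\}$. In both cases $w\ge(1-o(1))\min\{b,s+\log b\}$.

For Type I take the largest $w$ in (14a) and $n=L+t-1$. Then $w\ge\log b-\log\log b$.

For both types the state has polynomial size and $r\ge b$. By Theorem 3, $\varepsilon\le\nu(q+1)^22^{-b}$, which is negligible for polynomial $q$. ∎

Table I evaluates (17a) for $b=128$ and $t=16$. Its entries are proved upper bounds, rounded up; they are not measurements.

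**Table I.** Average number of AES calls per 128 keystream bits.

| System | Lag $s$ | Core $r$ | Memory $n$ | $w$ | $h$ | Calls |
|---|---|---|---|---|---|---|
| CFB-1 | 0 | 128 | 128 | 1 | – | 128 |
| Type I | 0 | 128 | 128 | 5 | 22 | 26.6 |
| Type II | 0 | 128 | 134 | 7 | 17 | 19.3 |
| Type II | 9 | 96 | 120 | 15 | 7 | 9.7 |
| Type II | 120 | 128 | 384 | 123 | 3 | 1.40 |
| Type II | 127 | 128 | 2063 | 128 | 16 | 1.10 |

The Type I row has $\nu=1$, so it has exactly the memory and the security bound of CFB-1. In the next row $w=7$, while the denominator in (4a) is $\log129<7.02$. The row with $n=384$ has the memory of Model 3 and a smaller lag. Unlike Model 3, it has a security proof and recovers from slips of single bits.

These results have the following limits. The cost is an average, and a forged ciphertext can force more calls, although never more than one per bit. With a block cipher the security bound is of birthday type, as it is for CFB-1. The lower bound concerns black-box generators that work bit by bit, and says nothing about dedicated designs. For Type I, it remains open whether the second-order loss $\log\log b$ in $w$ is necessary.
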